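\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[An elementary proof of the chord Brunn-Minkowski inequality]
{An elementary proof of the Brunn-Minkowski inequality for chord integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chord integral; Brunn-Minkowski inequality; covariogram; Pr\'ekopa-Leindler inequality}
\subjclass[2020]{52A40; 52A22; 26D15}

\begin{abstract}
Li, Wan, and Zhang proved the Brunn-Minkowski inequality for the $q$-th chord integral when $q\in[1,n+2]\cup\{n+3\}$, and in the plane when $1\leq q\leq5$. We give a short proof, including the equality cases, for all $1\leq q\leq n+3$ in every dimension. The only theorems quoted are the Pr\'ekopa-Leindler inequality and the classical Brunn-Minkowski inequality. No elliptic equation, Poincar\'e inequality, or approximation by smooth bodies is needed.
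\end{abstract}

\maketitle

\section{Introduction}

The Brunn-Minkowski inequality says that the $n$-th root of volume is concave under Minkowski addition. Integral geometry places volume in a one-parameter family of invariants, obtained by integrating powers of the lengths of chords, and one may ask which of them share this concavity.

Let $n\geq2$, let $\mathcal K^n$ be the set of convex bodies in $\R^n$, and let $\sigma$ be the uniform probability measure on $\mathbb S^{n-1}$. For $q>0$, the \textit{$q$-th chord integral} of $K\in\mathcal K^n$ is
\[
 I_q(K)=\int_{\mathbb S^{n-1}}\int_{u^\perp}X_K(y,u)^q\dd y\dd\sigma(u),
\]
where $X_K(y,u)$ is the length of $K\cap(y+\R u)$. It is translation invariant and homogeneous of degree $n+q-1$, and $I_1(K)$ is the volume $|K|$. Its first variation is the chord measure of Lutwak, Xi, Yang, and Zhang \cite{LXYZ}. The question of a Brunn-Minkowski inequality for $I_q$, which is tied to the uniqueness problem for this measure, was put forward by Huang, Yang, and Zhang \cite{HYZ}.

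Li, Wan, and Zhang \cite[Theorem~1.1]{LWZ} answered it for $q\in[1,n+2]\cup\{n+3\}$, and for $1\leq q\leq5$ when $n=2$. Their proof has four parts. For $1<q\leq n+1$ it applies a weighted-marginal theorem of Cordero-Erausquin and Eskenazis \cite{CEE}, which rests on an elliptic Neumann problem, Reilly's formula, and the spectral estimates of \cite{CR}. For $n+1<q\leq n+2$ it uses convex lifts and Bonnesen's inequality. At $q=n+3$ it uses Hadwiger's inertia inequality \cite{Hadwiger}, and for $4<q<5$ in the plane it uses a theorem of Tao \cite{Tao}.

The range has since been enlarged. Liu, Lu, and Sun \cite{LLS} reached $0<q\leq n+3+\eta_n$ for some $\eta_n>0$, by arguments that involve second variations and approximation. Hu \cite{Hu} proved the Brunn-Minkowski inequality for dual quermassintegrals of origin-symmetric bodies with index in $(n,n+2]$. Together with the theorem of Sadovsky and Zhang \cite{SZ} for indices in $(0,n]$ and the transfer principle of \cite{LWZ}, this also covers $1<q\leq n+3$.

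The purpose of this paper is to give a simpler, self-contained proof of the following statement, which contains all of \cite[Theorem~1.1]{LWZ}.

\begin{thm}\label{thm-main}
Let $1\leq q\leq n+3$. For all $K,L\in\mathcal K^n$ and $0<t<1$,
\begin{equation}\label{BM-Iq}
 I_q((1-t)K+tL)^{\frac1{n+q-1}}
 \geq(1-t)I_q(K)^{\frac1{n+q-1}}+tI_q(L)^{\frac1{n+q-1}},
\end{equation}
with equality exactly when $K$ and $L$ are homothetic.
\end{thm}

We deduce it from a version of Pr\'ekopa's theorem with power weights. Call a family $(f_t)_{0\leq t\leq1}$ of nonnegative functions on $\R^n$ \textit{admissible} if $(t,z)\mapsto f_t(z)$ is continuous, compactly supported, and log-concave on $[0,1]\times\R^n$, and each $f_t$ is even and not identically zero.

\begin{thm}\label{thm-weighted}
If $(f_t)$ is admissible and $-n<\beta\leq2$, then
\[
 J(t)=\int_{\R^n}f_t(z)|z|^\beta\dd z
\]
is log-concave on $[0,1]$.
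\end{thm}

For $\beta<0$, the weight is a mixture of Gaussians. We show that the Gaussian integral of $f_t$ is log-concave jointly in $t$ and in the logarithm of the variance, by applying Pr\'ekopa's theorem to a product of two such integrals. This short computation replaces the analytic machinery behind \cite{CEE}. For $\beta>0$, the weight is a mixture of the functions $|\langle z,u\rangle|^\beta$. Taking the directions two at a time reduces the problem to the plane, and there to an inequality between two numbers. Finally, one application of Theorem~\ref{thm-weighted} to a truncated covariogram gives both \eqref{BM-Iq} and its equality cases.

\begin{rem}
Several ingredients come from earlier work. For smooth positive functions, the statement of the Gaussian lemma (Lemma~\ref{lem-Gaussian}) follows from \cite[Theorem~4]{CEE}. It extends the (B)-theorem of \cite{CFM}; see also \cite{MNT}, where both the body and the covariance vary. Doubling the variables and passing to their sum and difference is a device of Brascamp and Lieb \cite{BL}, whose early proof of the (B)-inequality is reproduced in \cite[Appendix]{CEE}. We use this device in a finite-difference form that lets the function move with $t$. Integrating over the logarithm of the scale is familiar from \cite{ENT}; compare \cite{LLS-log} for chord integrals.

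The scheme for $\beta>0$ is due to Hu \cite{Hu}, who proved the equal-area case of Lemma~\ref{lem-planar} by the same symmetrization and parametrization, and who paired directions at the level of a centro-affine Poincar\'e inequality. We remove the equal-area assumption and pair the integrals themselves. This eliminates the passages between local and global inequalities, and a single marginal takes the place of his induction on dimension.

The use of the covariogram, and of its value at the origin to detect equality, comes from \cite{LWZ}. Our truncation replaces the concave envelope constructed there.
\end{rem}

Section~\ref{sec:prelim} states the two quoted theorems. Sections~\ref{sec:negative} and~\ref{sec:positive} prove Theorem~\ref{thm-weighted} for $\beta\leq0$ and $\beta>0$, where $\beta$ corresponds to $q-n-1$. Theorem~\ref{thm-main} is deduced in Section~\ref{sec:main}, and Section~\ref{sec:problems} describes the limit of the method.

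\section{Preliminaries}\label{sec:prelim}

\subsection{Convex bodies and chord integrals}

A convex body is a compact convex set with nonempty interior. For $K,L\in\mathcal K^n$, write $K_t=(1-t)K+tL$. The classical Brunn-Minkowski inequality \cite[Theorem~7.1.1]{Schneider} is
\begin{equation}\label{BM}
 |K_t|^{\frac1n}\geq(1-t)|K|^{\frac1n}+t|L|^{\frac1n},\qquad 0<t<1,
\end{equation}
and it is strict unless $K$ and $L$ are homothetic.

The covariogram $g_K(z)=|K\cap(K+z)|$ is continuous, even, and compactly supported, and $g_K\leq g_K(0)=|K|$. For $r\geq0$, $X\geq0$, and $q>1$, we have
\[
 g_K(ru)=\int_{u^\perp}(X_K(y,u)-r)_+\dd y,
 \qquad
 X^q=q(q-1)\int_0^\infty(X-r)_+\,r^{q-2}\dd r.
\]
Polar coordinates therefore give the well-known formula
\begin{equation}\label{cov-formula}
 I_q(K)=\frac{q(q-1)}{n\omega_n}\int_{\R^n}g_K(z)|z|^{q-n-1}\dd z,\qquad q>1,
\end{equation}
where $\omega_n$ is the volume of the unit ball.

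\subsection{Log-concavity}

We use the Pr\'ekopa-Leindler inequality in two standard forms; see \cite{Prekopa,Gardner}.

\begin{thm}[Pr\'ekopa, Leindler]\label{thm-PL}
\leavevmode
\begin{enumerate}
\item[(i)] If $\varphi_0,\varphi_{1/2},\varphi_1\geq0$ are integrable on $\R^m$ and $\varphi_{1/2}(\frac{x+y}2)^2\geq\varphi_0(x)\varphi_1(y)$ for all $x,y$, then $(\int\varphi_{1/2})^2\geq\int\varphi_0\int\varphi_1$.
\item[(ii)] Integrating a log-concave function over some of its variables gives a log-concave function of the remaining ones.
\end{enumerate}
\end{thm}

The function $J$ in Theorem~\ref{thm-weighted} is positive and continuous, so midpoint log-concavity suffices. Restricting an admissible family to a subinterval and reparametrizing affinely gives another admissible family. Hence we only have to prove
\begin{equation}\label{midpoint}
 J(\tfrac12)^2\geq J(0)J(1).
\end{equation}

\section{Gaussian weights and the range \texorpdfstring{$1<q\leq n+1$}{1 < q <= n+1}}\label{sec:negative}

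For an admissible family $(f_t)$, set
\[
 G(t,r)=\int_{\R^n}f_t(z)\,e^{-e^r|z|^2}\dd z,\qquad 0\leq t\leq1,\quad r\in\R.
\]
We first prove midpoint log-concavity of $G$ up to an error of fourth order in the step. The error then disappears under subdivision.

\begin{lem}\label{lem-Gaussian}
For all $r_0,r_1\in\R$, we have $G\bigl(\frac12,\frac{r_0+r_1}2\bigr)^2\geq G(0,r_0)\,G(1,r_1)$.
\end{lem}

\begin{proof}
Let $t\pm h\in[0,1]$ and $r,k\in\R$, and put $c=\cosh k$ and $\theta=\tanh k$. Write
\[
 \Pi=G(t+h,r+k)\,G(t-h,r-k)
\]
as an integral over $(x,y)\in\R^n\times\R^n$, and substitute $x=u+v$, $y=u-v$. Since
\[
 e^k|u+v|^2+e^{-k}|u-v|^2=2c|v+\theta u|^2+2c^{-1}|u|^2,
\]
we obtain $\Pi=2^n\iint\Phi(1,u,v)\dd v\dd u$, where, for $|s|\leq1$,
\[
 \Phi(s,u,v)=f_{t+sh}(u+v)\,f_{t-sh}(u-v)\,
 \exp\Bigl(-e^r\bigl(2c|v+s\theta u|^2+2c^{-1}|u|^2\bigr)\Bigr).
\]
For fixed $u$, this function is log-concave in $(s,v)$ and is unchanged by $(s,v)\mapsto(-s,-v)$. By Theorem~\ref{thm-PL}(ii), $s\mapsto\int\Phi(s,u,v)\dd v$ is log-concave. It is also even, so it is largest at $s=0$. Thus
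\[
 \Pi\leq2^n\iint\Phi(0,u,v)\dd v\dd u.
\]
Now return to the variables $x,y$. We have
\begin{align*}
 2c|v|^2+2c^{-1}|u|^2
 &=\frac{c+c^{-1}}2\bigl(|x|^2+|y|^2\bigr)-(c-c^{-1})\langle x,y\rangle\\
 &\geq|x|^2+|y|^2-(c-c^{-1})\langle x,y\rangle.
\end{align*}
With $\eta=e^r(c-c^{-1})=e^r\sinh k\tanh k$, it follows that
\[
 \Pi\leq\iint f_t(x)f_t(y)\,e^{-e^r(|x|^2+|y|^2)}\,e^{\eta\langle x,y\rangle}\dd x\dd y.
\]
Because $f_t$ is even, the last factor may be replaced by $\cosh(\eta\langle x,y\rangle)$. If all $f_t$ vanish for $|z|>R$, we conclude that
\begin{equation}\label{almost}
 G(t+h,r+k)\,G(t-h,r-k)\leq\cosh(\eta R^2)\,G(t,r)^2.
\end{equation}

Let $\psi(t)=\log G(t,(1-t)r_0+tr_1)$, and apply \eqref{almost} with $r=(1-t)r_0+tr_1$ and $k=(r_1-r_0)h$. Then $\eta=O(h^2)$ uniformly in $t$. Since $\log\cosh a\leq a^2/2$, there is a constant $C=C(R,r_0,r_1)$ such that
\[
 \Delta_h\psi(t):=\psi(t+h)-2\psi(t)+\psi(t-h)\leq Ch^4
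 \qquad\text{whenever } t\pm h\in[0,1].
\]
For a positive integer $N$ and $h=1/(2N)$, telescoping gives
\[
 \psi(1)-2\psi(\tfrac12)+\psi(0)
 =\sum_{|j|<N}(N-|j|)\,\Delta_h\psi(\tfrac12+jh)\leq CN^2h^4.
\]
The right-hand side tends to zero as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weighted} for $-n<\beta\leq0$]
The case $\beta=0$ is Theorem~\ref{thm-PL}(ii). For $\beta<0$ and $z\neq0$,
\[
 \int_\R e^{-\beta r/2}\,e^{-e^r|z|^2}\dd r=\Gamma(-\beta/2)\,|z|^\beta.
\]
Hence $\varphi_t(r)=e^{-\beta r/2}G(t,r)$ has integral $\Gamma(-\beta/2)J(t)$ over $\R$. By Lemma~\ref{lem-Gaussian}, these functions satisfy the hypothesis of Theorem~\ref{thm-PL}(i), which gives \eqref{midpoint}.
\end{proof}

\section{Planar moments and the range \texorpdfstring{$n+1<q\leq n+3$}{n+1 < q <= n+3}}\label{sec:positive}

In this section $0<\beta\leq2$. The upper bound on $\beta$ enters only through
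\begin{equation}\label{scalar}
 \xi\zeta\,\frac{\xi^\beta+\zeta^\beta}2\leq\Bigl(\frac{\xi+\zeta}2\Bigr)^{\beta+2},
 \qquad \xi,\zeta>0.
\end{equation}
To verify this, scale so that $\xi=1+\delta$ and $\zeta=1-\delta$. By the power-mean inequality, the left-hand side is at most $(1-\delta^2)(1+\delta^2)^{\beta/2}\leq1-\delta^4\leq1$.

\subsection{A linear inequality in the plane}

The point of the next lemma is that $\lambda$ does not depend on $\ell$, so the inequalities for different $\ell$ can be added. The case $|A|=|B|$ is \cite[(3.2)]{Hu}.

\begin{lem}\label{lem-planar}
Let $A,B\in\mathcal K^2$ be origin-symmetric, and set $C=\frac12(A+B)$ and $\lambda=(|B|/|A|)^{\frac{\beta+1}{\beta+2}}$. For every linear functional $\ell$ on $\R^2$,
\begin{equation}\label{planar}
 \int_C|\ell|^\beta\geq\frac12\Bigl(\lambda\int_A|\ell|^\beta+\lambda^{-1}\int_B|\ell|^\beta\Bigr).
\end{equation}
\end{lem}

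\begin{proof}
We may assume that $\ell(x,y)=x$. Steiner symmetrization $S$ about the $x$-axis preserves areas and integrals of $|x|^\beta$, and comparing vertical chords shows that $\frac12(SA+SB)\subset SC$. It also preserves origin symmetry. We may therefore assume that $A$ and $B$, and hence $C$, are symmetric in both axes.

Let $[-\rho_A(y),\rho_A(y)]$ be the horizontal section of $A$ at height $y\geq0$. Below the top of $A$, the function $\rho_A$ is positive and continuous. For $0<s<1$, define $y_A(s)$ and $a=a(s)$ by
\[
 4\int_0^{y_A(s)}\rho_A(y)\dd y=s|A|,\qquad a(s)=\rho_A(y_A(s)).
\]
Then $y_A$ is of class $C^1$ with $y_A'=|A|/(4a)$, and
\begin{equation}\label{moment}
 (\beta+1)\int_A|\ell|^\beta=4\int_{y\geq0}\rho_A(y)^{\beta+1}\dd y=|A|\int_0^1a^\beta\dd s.
\end{equation}
Define $\rho_B,y_B,b$, and $\rho_C$ in the same way. Since $\rho_C(\frac{y_A+y_B}2)\geq\frac{a+b}2$, the substitution $y=\frac12(y_A(s)+y_B(s))$ gives
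\begin{equation}\label{moment-C}
 (\beta+1)\int_C|\ell|^\beta
 \geq\int_0^1\Bigl(\frac{a+b}2\Bigr)^{\beta+1}\,\frac{|B|a+|A|b}{2ab}\dd s.
\end{equation}
Put $\xi=|B|^{\frac1{\beta+2}}a$ and $\zeta=|A|^{\frac1{\beta+2}}b$. H\"older's inequality for two-term sums and \eqref{scalar} yield
\[
 \Bigl(\frac{a+b}2\Bigr)^{\beta+1}\frac{|B|a+|A|b}2
 \geq\Bigl(\frac{\xi+\zeta}2\Bigr)^{\beta+2}
 \geq\xi\zeta\,\frac{\xi^\beta+\zeta^\beta}2
 =ab\,\frac{\lambda|A|a^\beta+\lambda^{-1}|B|b^\beta}2.
\]
Insert this in \eqref{moment-C} and use \eqref{moment} for $A$ and $B$.
\end{proof}

\subsection{Two directions at a time}

The planar inequality passes to any weight built from two linear functionals.

\begin{lem}\label{lem-two}
Let $(f_t)$ be admissible, and let $w=|\ell_1|^\beta+|\ell_2|^\beta$, where $\ell_1,\ell_2$ are linear functionals on $\R^n$, possibly zero. Then
\[
 \Bigl(\int f_{1/2}\,w\Bigr)^2\geq\int f_0\,w\int f_1\,w.
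\]
\end{lem}

\begin{proof}
In suitable orthonormal coordinates, $w$ depends only on $(z_1,z_2)$. By Theorem~\ref{thm-PL}(ii), integrating out the other coordinates gives an admissible family on $\R^2$. So assume that $n=2$, and let $d\mu=w\dd z$. Adding \eqref{planar} for $\ell_1$ and $\ell_2$ and using the arithmetic-geometric mean inequality, we get
\begin{equation}\label{mu}
 \mu\bigl(\tfrac12(A+B)\bigr)^2\geq\mu(A)\mu(B)
\end{equation}
for origin-symmetric compact convex sets $A,B$. (If one of them has empty interior, the right-hand side is zero.)

The level sets $A_t(r)=\{f_t\geq e^r\}$ are of this kind, and log-concavity gives
\[
 \tfrac12\bigl(A_0(r_0)+A_1(r_1)\bigr)\subset A_{1/2}\bigl(\tfrac{r_0+r_1}2\bigr).
\]
By \eqref{mu}, Theorem~\ref{thm-PL}(i) applies to $\varphi_t(r)=e^r\mu(A_t(r))$. Since $\int_\R\varphi_t=\int f_t\,w$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weighted} for $0<\beta\leq2$]
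Multiplying $f_t$ by $e^{\kappa t}$, with $\kappa\in\R$, affects neither admissibility nor \eqref{midpoint}. We may thus assume that $J(0)=J(1)$. For $u\in\mathbb S^{n-1}$, put
\[
 D(u)=\int(f_1-f_0)(z)\,|\langle z,u\rangle|^\beta\dd z,
 \qquad
 H(u)=\int(f_{1/2}-f_0)(z)\,|\langle z,u\rangle|^\beta\dd z.
\]
Since $\int|\langle z,u\rangle|^\beta\dd\sigma(u)$ is a positive constant times $|z|^\beta$, we have $\int D\dd\sigma=0$, and \eqref{midpoint} amounts to $\int H\dd\sigma\geq0$.

If $D\equiv0$, then Lemma~\ref{lem-two} with $w(z)=|\langle z,u\rangle|^\beta$ gives $H(u)\geq0$ for every $u$. Otherwise, set $P=\{D>0\}$ and $Q=\{D\leq0\}$. As $D$ is continuous,
\[
 \alpha:=\int_PD\dd\sigma=\int_Q|D|\dd\sigma>0.
\]
For $u\in P$ and $v\in Q$, the weight
\[
 w(z)=|D(v)|\,|\langle z,u\rangle|^\beta+D(u)\,|\langle z,v\rangle|^\beta
\]
satisfies $\int f_1w=\int f_0w$. Lemma~\ref{lem-two} gives $\int f_{1/2}w\geq\int f_0w$, that is,
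\[
 |D(v)|\,H(u)+D(u)\,H(v)\geq0.
\]
Integrating over $(u,v)\in P\times Q$, we obtain $\alpha\int H\dd\sigma\geq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec:main}

For $q=1$ the theorem is \eqref{BM}, so let $q>1$ and $\beta=q-n-1\in(-n,2]$. Homothetic bodies give equality, because $I_q$ is homogeneous and translation invariant.

Let $a=I_q(K)^{1/(n+q-1)}$, $b=I_q(L)^{1/(n+q-1)}$, and $c=(1-t)a+tb$. Then
\[
 \frac{K_t}c=(1-\tau)\frac Ka+\tau\frac Lb,\qquad \tau=\frac{tb}c\in(0,1).
\]
It therefore suffices to assume that $I_q(K)=I_q(L)=1$ and that $K,L$ are not homothetic, and to prove that $I_q(K_t)>1$ for all $0<t<1$.

The function $(t,z)\mapsto g_{K_t}(z)$ is the integral over $x$ of the indicator of the compact convex set
\[
 \{(t,z,x):0\leq t\leq1,\ x\in K_t,\ x-z\in K_t\}.
\]
It is thus compactly supported and, by Theorem~\ref{thm-PL}(ii), log-concave. It is continuous because $|g_{K_s}-g_{K_t}|\leq2|K_s\triangle K_t|$. Define
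\[
 m(t)=\bigl((1-t)|K|^{\frac1n}+t|L|^{\frac1n}\bigr)^n,
 \qquad
 f_t(z)=\min\{g_{K_t}(z),m(t)\}.
\]
A minimum of log-concave functions is log-concave, so $(f_t)$ is admissible. Moreover, $f_0=g_K$ and $f_1=g_L$, since $g_K\leq|K|$ and $g_L\leq|L|$.

Let $0<t<1$. By the strict form of \eqref{BM}, $g_{K_t}(0)=|K_t|>m(t)$. Hence $g_{K_t}\geq f_t$ everywhere, with strict inequality near the origin. Writing $\gamma=q(q-1)/(n\omega_n)$, we conclude from \eqref{cov-formula} and Theorem~\ref{thm-weighted} that
\[
 I_q(K_t)>\gamma J(t)\geq\bigl(\gamma J(0)\bigr)^{1-t}\bigl(\gamma J(1)\bigr)^t
 =I_q(K)^{1-t}I_q(L)^t=1.
\]
This completes the proof. \qed

\section{Further problems}\label{sec:problems}

For origin-symmetric $K,L\in\mathcal K^n$, apply Theorem~\ref{thm-weighted} to $f_t(z)=(1-j\operatorname{dist}(z,K_t))_+$ and let $j\to\infty$. This shows that $t\mapsto\int_{K_t}|z|^\beta\dd z$ is log-concave. After the normalization of Section~\ref{sec:main}, one recovers the Brunn-Minkowski inequalities of \cite{SZ,Hu} for dual quermassintegrals of index $n+\beta\in(0,n+2]$. These fail for larger indices \cite{LWZ-dual}, so Theorem~\ref{thm-weighted} does not extend to any $\beta>2$.

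The chord inequality does hold slightly beyond $q=n+3$ by \cite{LLS}, although it fails for $q\geq n+4$ by \cite{LWZ}. A proof in that range must use more about covariograms than evenness and joint log-concavity.

\begin{prob}
Is there an equally elementary proof of \eqref{BM-Iq} for $0<q<1$, or for $n+3<q\leq n+3+\eta$ with an explicit $\eta>0$?
\end{prob}

\end{document}
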